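\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Dc}{\overline{\mathbb D}}
\newcommand{\pz}{\partial_z}
\newcommand{\pb}{\partial_{\bar z}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bfseries\Large Strict hot spots of second Neumann eigenfunctions on simply connected domains of small inradius in arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

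\begin{abstract}
We prove the hot spots conjecture on every simply connected Riemannian surface whose Gaussian curvature is bounded above by an absolute constant times the inverse square of the inradius. On such a surface no second Neumann eigenfunction has an interior critical point. We assume no sign condition on the curvature, no lower bound on the eigenvalue and no boundary regularity. In particular, on any closed surface the conjecture holds for all simply connected domains of small inradius, whatever their shape and length. On the unit sphere, inradius at most $1/9$ or area at most $4\pi/21$ suffices. We also show that the conjecture fails on positively curved disks of arbitrarily small total curvature. The key estimate is a Hardy-type inequality for the curl of two comparison fields. It absorbs the term through which positive curvature obstructs the two-multiplier method.
\end{abstract}

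\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Omega$ be a smooth Riemannian surface of finite area $|\Omega|$ that is conformally equivalent to the open unit disk $\D$, and let $K$ be its Gaussian curvature. The main example is a relatively compact simply connected Lipschitz domain, with nonempty boundary, in a Riemannian surface. We refer to this as the Lipschitz case. In general, nothing is assumed about the boundary of $\Omega$. We study the Neumann problem
\[
 -\Delta u=\mu u\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\partial\Omega
\]
in its variational form. Put
\[
 \mu=\mu_2(\Omega)=\inf\Bigl\{\int_\Omega|\nabla f|^2\dd A:\ f\in H^1(\Omega),\ \int_\Omega f\dd A=0,\ \int_\Omega f^2\dd A=1\Bigr\}.
\]
A \emph{second Neumann eigenfunction} is a nonzero real multiple of a real minimizer. If such a function $u$ exists, then $\mu>0$, $u$ is smooth in $\Omega$, and
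\begin{equation}\label{weak}
 \int_\Omega\nabla u\cdot\nabla\varphi\dd A=\mu\int_\Omega u\varphi\dd A,\qquad \varphi\in H^1(\Omega).
\end{equation}
In the Lipschitz case minimizers exist and are continuous on $\overline\Omega$ \cite{Nittka}. We write $\lambda_D$ for the infimum of the Rayleigh quotient over $C_0^\infty(\Omega)$.

The hot spots conjecture of Rauch \cite{Rauch}, made precise in \cite{BB}, predicts that $u$ attains its extrema only on the boundary. It fails for some planar domains with holes \cite{BW,Burdzy05}, for a starlike domain in $\R^3$ \cite{AB26}, and for convex domains of high dimension \cite{deDios}. For a long time it was known in the plane only for special classes, such as doubly symmetric convex domains \cite{JN}, lip domains \cite{AB04} and triangles \cite{JM}.

In 2026, OpenAI \cite{OpenAI} gave a proof for all smooth bounded simply connected planar domains. Versions for less regular planar domains followed in \cite{Burdzy26,Banuelos,Li}. Deng, Jiang, Yang and Zou \cite{DJYZ} treated simply connected Lipschitz domains in $\R^2$ and $\mathbb H^2$, and those compactly contained in an open hemisphere with $\mu_2>2$. Deng, Jiang and Yang \cite{DJY} then treated Lipschitz domains in all surfaces with $K\le0$.

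Positive curvature is less well understood. Freitas \cite{Freitas} found positively curved disks with an interior hot spot. Krej\v ci\v r\'ik and Tu\v sek \cite{KT} proved the conjecture for sufficiently thin strips about a fixed curve in any surface. The hypothesis $\mu_2>2$ of \cite{DJYZ} does not follow from any smallness of the domain, because a narrow neck makes $\mu_2$ as small as one likes. These results therefore leave open whether the conjecture holds for all simply connected subdomains of even one small spherical cap.

We show that it does, on every surface, and that the domain need only be thin. For $p\in\Omega$, the \emph{conformal radius} $r(p)$ is the norm of the differential at $0$ of a conformal map $\Psi:\D\to\Omega$ with $\Psi(0)=p$. Let $R=\sup_\Omega r$. The \emph{inradius} $\iota$ is the supremum over $p\in\Omega$ of the distance from $p$ to the boundary, that is, of the infimum of the lengths of curves that start at $p$ and leave every compact set.

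\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Suppose that $K\le k$ on $\Omega$ for a constant $k\ge0$, and that at least one of the following conditions holds:
\[
 \text{\rm(i)}\ \ kR^2\le\frac15,\qquad\quad
 \text{\rm(ii)}\ \ k|\Omega|\le\frac{4\pi}{21},\qquad\quad
 \text{\rm(iii)}\ \ k\iota^2\le c_0 .
\]
Then every second Neumann eigenfunction $u$ satisfies
\[
 \nabla u(p)\ne0\quad\text{for every }p\in\Omega .
\]
In the Lipschitz case it follows that $\min_{\partial\Omega}u<u(p)<\max_{\partial\Omega}u$ for every $p\in\Omega$.
\end{theorem}

When $k=0$, all three conditions hold automatically. The eigenvalue $\mu_2$ may be multiple.

\begin{corollary}\label{cor}
{\rm(a)} For every closed Riemannian surface $M$ there is $\iota_0>0$ such that the conclusions of Theorem \ref{main} hold on every simply connected Lipschitz domain $\Omega\subsetneq M$ of inradius at most $\iota_0$.

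{\rm(b)} They hold on every simply connected Lipschitz domain in the unit sphere whose inradius is at most $1/9$ or whose area is at most $4\pi/21$.
\end{corollary}

The domains in (b) need not lie in a hemisphere. They can have arbitrarily small $\mu_2$ and area arbitrarily close to $4\pi$.

One might expect a small amount of positive curvature to be harmless in any reasonable sense. Our second theorem shows that this is false. In particular, the product $(\sup K)(\sup r)^2$ in (i) can be replaced neither by the total curvature nor by $\sup(Kr^2)$.

\begin{theorem}\label{example}
For every $\varepsilon>0$ there is a smooth metric on $\Dc$ with
\[
 K>0,\qquad \int K\dd A<\varepsilon,\qquad \sup Kr^2<\varepsilon,
\]
such that every second Neumann eigenfunction $u$, after a possible change of sign, satisfies $\max_{\partial\D}u<\max_{\Dc}u$.
\end{theorem}

\noindent{\bf Idea of the proof:}
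Suppose that $\nabla u$ vanishes at a point, and use a conformal disk coordinate $z$ centered there. Put $F=\pz u$ and $d=1-|z|^2$. We split $F=zP+\bar zQ$ with $P$ holomorphic and form the two fields $f_+=z^2P+Q$ and $f_-=P+\bar z^2Q$. Their boundary values are $e^{\pm i\vartheta}F$, so the sum of their divergence--curl energies is nonnegative. On the other hand, this sum equals
\begin{equation}\label{idea}
 T+\int_\D d^2\bigl((2K-\mu)|Q|^2-\mu|P|^2\bigr),
\end{equation}
where $T\ge0$ is small for a good choice of $P$. If $2K>\mu$, the coefficient of $|Q|^2$ has the wrong sign, and no contradiction results.

The comparison fields are not gradients, however. Their curl is governed by $\lambda_D$ and not by $\mu$, and $\lambda_D\ge R^{-2}$ stays large when a neck makes $\mu$ small. We show in Lemma \ref{curl} that the curl controls $Q$ in exactly the norm that appears in \eqref{idea}. This adds the term
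\[
 -\frac{(1-\mu R^2)_+}{2R^2}\int_\D d^2|Q|^2
\]
to \eqref{idea}. Either this term or the term containing $\mu$ then dominates the curvature.

For Theorem \ref{example} we attach a nearly isolated reservoir to one boundary point. The eigenfunction is then governed by a Poisson problem. A long and very blunt convex corner makes the Hessian of its solution almost isotropic at the boundary minimum. A little positive curvature tips the balance. A long and very blunt reentrant corner amplifies the imbalance until the minimum moves inside.

\medskip
\noindent{\bf Comparison with previous work:}
The variational principle for tangential fields goes back to Rohleder \cite{Rohleder}. Boundary multipliers were introduced in \cite{OpenAI}, and the pair $\cos\vartheta$, $\sin\vartheta$ in \cite{DJYZ}. The splitting of $F$, the identity \eqref{idea} and the choice of $P$ through H\"ormander's estimate are taken from \cite{DJY}. We prove them in Lemmas \ref{identity} and \ref{choice} in the form needed when $K$ is not of one sign. The new ingredients are the use of the curl (Lemmas \ref{hodge} and \ref{curl}), a gluing with the multipliers $z^{\pm1}$ that requires neither boundary regularity nor compactness, and the construction of Section \ref{secexample}. Theorem \ref{main} contains the results on critical points in \cite{OpenAI,Li,DJY} and the Euclidean and hyperbolic cases of \cite{DJYZ}. It complements the spherical case of \cite{DJYZ} and does not contain it. We have not optimized the constants.

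\medskip
Section \ref{secprelim} relates the three conditions of Theorem \ref{main}, bounds the eigenvalues and introduces the energy. Section \ref{secdisk} contains the inequality on the disk. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{secproof}, and Theorem \ref{example} in Section \ref{secexample}.

\section{Preliminaries and common lemmas}\label{secprelim}

Given a conformal map $\Psi:\D\to\Omega$, we write the pulled-back metric as $\rho|\mathrm dz|^2$ and regard $K$ and $r$ as functions on $\D$. Put
\[
 d=1-|z|^2,\qquad \kappa=\rho^{-1},\qquad\text{so that}\qquad r=d\sqrt\rho,\qquad \Delta\log\rho=-2K\rho .
\]
From now on, derivatives and integrals in planar domains are Euclidean. The letters $c,C$ denote positive constants that may change from line to line.

Under condition (i) with $R<\infty$, a rescaling of the metric gives
\begin{equation}\label{normal}
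 R=1,\qquad K\le\tfrac15 .
\end{equation}
Since $\Delta\log d=-4d^{-2}$ and $\rho\le d^{-2}$, it follows from \eqref{normal} that, for every choice of $\Psi$,
\begin{equation}\label{subharm}
 \varrho:=\rho\,d^{-1/10}\quad\text{satisfies}\quad\Delta\log\varrho\ge0 .
\end{equation}

\subsection{The conformal radius}

We use Bol's isoperimetric inequality \cite[Chapter I]{Bandle}: if $K\le k$, then a smooth Jordan domain compactly contained in $\Omega$, of area $a$ and perimeter $\ell$, satisfies
\begin{equation}\label{bol}
 \ell^2\ge4\pi a-ka^2 .
\end{equation}
The following estimates are of classical type.

\begin{lemma}\label{radius}
Suppose that $K\le k$ with $k\ge0$.

{\rm(a)} If $k|\Omega|<4\pi$, then $R^2\le4|\Omega|/(4\pi-k|\Omega|)$.

{\rm(b)} There is an absolute constant $c_1>0$ such that $\iota\ge c_1\min\{R,(5k)^{-1/2}\}$.

{\rm(c)} If $\Omega$ is a domain in the unit sphere and $\iota<\pi/2$, then $R\le4\tan\iota$.
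\end{lemma}

\begin{proof}
(a) Let $a(s)$ and $\ell(s)$ be the area and the perimeter of $\Psi(\{|z|<s\})$. By Cauchy--Schwarz and \eqref{bol},
\[
 2\pi s\,a'(s)\ge\ell(s)^2\ge a(s)\bigl(4\pi-ka(s)\bigr).
\]
Hence $s^{-2}a(s)/(4\pi-ka(s))$ is nondecreasing. Its limit at $s=0$ is $r(\Psi(0))^2/4$, and $\Psi(0)$ is arbitrary.

(b) Let $0<R'<\min\{R,(5k)^{-1/2}\}$. The largest conformal radius of $\Psi(\{|z|<s\})$ is
\[
 \max_{|z|\le s}s^{-1}(s^2-|z|^2)\sqrt{\rho(z)}.
\]
It increases continuously from $0$ to $R$, so it equals $R'$ for some $s$. Replace $\Omega$ by this subdomain, which does not increase the inradius. After rescaling and reparametrizing, we may assume \eqref{normal} and $\rho(0)=1$. It remains to bound the distance from $0$ to the boundary from below.

We have $\varrho(0)=1$, and $\varrho\le2$ on $|z|\le1/2$. By \eqref{subharm}, the function $w(z)=\log(2/\varrho(z/2))$ is nonnegative and superharmonic on $\D$, with $w(0)=\log2$. So $w$ is the sum of a Poisson integral and a Green potential of positive measures. On $|z|=s\le1/2$, the Poisson kernel is at most three times its value at the origin. The Green function with a pole of modulus $\alpha$ is at most $\log|(1-s\alpha)/(s-\alpha)|$ there, and
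\[
 \int_0^{1/2}\log\Bigl|\frac{1-s\alpha}{s-\alpha}\Bigr|\dd s\le C\log\frac1\alpha,\qquad0<\alpha<1 .
\]
Indeed, the integral is bounded for $\alpha\le3/4$, and the integrand is at most $6(1-\alpha)$ for $\alpha\ge3/4$. Therefore $\int_0^{1/2}\max_{|z|=s}w\dd s\le Cw(0)$. Since $\rho(z/2)\ge e^{-w(z)}$, every curve from $0$ to the circle $|z|=1/4$ has length at least
\[
 \frac12\int_0^{1/2}\exp\Bigl(-\frac12\max_{|z|=s}w\Bigr)\dd s .
\]
By Jensen's inequality this is bounded below by an absolute constant.

(c) Take a stereographic coordinate centered at $p\in\Omega$. Then $\Psi$ is a univalent meromorphic function with $\Psi(0)=0$ and $r(p)=2|\Psi'(0)|$. The closed balls of radius $\iota$ about $p$ and about its antipode both meet the complement of $\Omega$. So $\Psi$ omits values $w_1,w_2$ with $|w_1|\le\tan(\iota/2)$ and $|w_2|\ge\cot(\iota/2)$. Koebe's one-quarter theorem, applied to $\Psi/(1-\Psi/w_2)$, gives
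\[
 \tfrac14|\Psi'(0)|\le|w_1^{-1}-w_2^{-1}|^{-1}\le\tfrac12\tan\iota .\qedhere
\]
\end{proof}

\subsection{Eigenvalue bounds}

\begin{lemma}\label{eigen}
If \eqref{normal} holds, then $\mu<4$ and $\lambda_D\ge\max\{1,\mu\}$.
\end{lemma}

\begin{proof}
By \eqref{subharm}, the circular means of $\varrho$ are nondecreasing. Hence $|\Omega|\ge\varrho(0)\int_\D d^{1/10}=\pi\rho(0)/1.1$. Taking the supremum over the choice of $\Psi$, we get
\begin{equation}\label{arealow}
 |\Omega|\ge\pi/1.1 .
\end{equation}

We next follow Szeg\H o's method \cite{Szego}, with the test function $\psi(z)=z(1-|z|^2/3)$. The map
\[
 w\longmapsto\int_\D\psi\Bigl(\frac{z-w}{1-\bar wz}\Bigr)\rho(z)
\]
extends continuously to $\Dc$ and equals $-\frac23|\Omega|w$ on the circle. It therefore has a zero, and we may choose $\Psi$ so that $\int_\D\rho\psi=0$. Then $\mu\int_\D\rho|\psi|^2\le\int_\D|\nabla\psi|^2=28\pi/27$. Both $|\psi|^2$ and the circular mean of $\varrho$ are nondecreasing functions of $\tau=|z|^2$. Chebyshev's integral inequality for the probability measure $1.1(1-\tau)^{1/10}\dd\tau$ gives
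\[
 \frac1{|\Omega|}\int_\D\rho|\psi|^2\ge1.1\int_0^1\tau\Bigl(1-\frac\tau3\Bigr)^2(1-\tau)^{1/10}\dd\tau
 =\frac1{2.1}-\frac{4/3}{2.1\cdot3.1}+\frac{2/3}{2.1\cdot3.1\cdot4.1}>0.29 .
\]
Thus $\mu|\Omega|\le3.6\pi$, and \eqref{arealow} gives $\mu\le3.96$.

Since $-\Delta\sqrt d=(1+d)d^{-3/2}$, we have Hardy's inequality $\int_\D|\nabla\varphi|^2\ge\int_\D d^{-2}\varphi^2$ for $\varphi\in C_0^\infty(\D)$. As $\rho\le d^{-2}$, this gives $\lambda_D\ge1$.

It remains to show that $\lambda_D\ge\mu$ when $\mu>1$. In this case $|\Omega|\le3.6\pi$. Apply \eqref{bol} to the components of a smooth relatively compact open set, after filling their holes. We find that every such set satisfies $\ell^2\ge0.82\cdot4\pi a$. Schwarz symmetrization with this isoperimetric constant \cite[Chapter IV]{Chavel} gives $\lambda_D|\Omega|\ge0.82\,\pi j^2$, where $j>2.4$ is the first zero of the Bessel function $J_0$. This exceeds $3.6\pi$.
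\end{proof}

\subsection{The divergence--curl energy}

In this subsection we assume \eqref{normal}. Let $u$ be a second Neumann eigenfunction, and put
\begin{equation}\label{theta}
 v=u\circ\Psi,\qquad F=\pz v,\qquad \theta=(1-\mu)_+\in[0,1).
\end{equation}
We represent the one-form $2\re(f\dd z)$ by the complex function $f$, and define
\[
 G_f=4\kappa\,\pb f,\qquad E(f)=\frac14\int_\D\rho|G_f|^2-\mu\int_\D|f|^2 .
\]
The vector field $Y_f=(2\re f,-2\im f)$ has divergence $\rho\re G_f$ and curl $-\rho\im G_f$. So $4E$ is the divergence--curl energy of \cite{Rohleder,DJYZ}. For the eigenfunction we have $Y_F=\nabla v$ and
\begin{equation}\label{Fnull}
 F\in L^2(\D),\qquad G_F=-\mu v,\qquad E(F)=0 .
\end{equation}

Let $\mathscr X$ be the real vector space of all $f\in L^2(\D;\C)$ with $G_f\in L^2(\rho)$ such that
\begin{equation}\label{tangent}
 \re\int_\D\bigl(\varphi\,\pb f+f\,\pb\varphi\bigr)=0\qquad\text{for all real }\varphi\in C^\infty(\Dc).
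\end{equation}
This is the weak form of the condition that $Y_f$ be tangent to the boundary. Since $\rho\in L^1(\D)$, every $\varphi\in C^\infty(\Dc)$ defines an element of $H^1(\Omega)$. Thus \eqref{weak} gives $F\in\mathscr X$.

The next lemma retains the positive contribution of the curl. For a pair of fields, put
\begin{equation}\label{pair}
 \cE(f_+,f_-)=E(f_+)+E(f_-)-\frac\theta8\int_\D\rho\,\bigl|G_{f_+}-\overline{G_{f_-}}\bigr|^2 .
\end{equation}

\begin{lemma}\label{hodge}
Every $f\in\mathscr X$ satisfies $E(f)\ge\frac\theta4\int_\D\rho(\im G_f)^2$. Consequently, $\cE(f_+,f_-)\ge0$ whenever $f_1=(f_++f_-)/2$ and $f_2=(f_+-f_-)/(2i)$ belong to $\mathscr X$.
\end{lemma}

\begin{proof}
Let $J$ be rotation by $\pi/2$. On the Euclidean disk there is an orthogonal decomposition $Y_f=\nabla\alpha+J\nabla\beta$ with $\alpha\in H^1(\D)$ and $\beta\in H_0^1(\D)$. By \eqref{tangent},
\[
 \int_\D\nabla\alpha\cdot\nabla\varphi=-\int_\D\rho(\re G_f)\varphi,\qquad\varphi\in C^\infty(\Dc).
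\]
We may subtract from $\varphi$ its mean with respect to $\rho$. The definition of $\mu$ then bounds the right side by $\mu^{-1/2}\|\re G_f\|_{L^2(\rho)}\|\nabla\varphi\|_2$. By density, $\mu\|\nabla\alpha\|_2^2\le\int_\D\rho(\re G_f)^2$. Testing the curl with $\varphi\in C_0^\infty(\D)$ gives in the same way $\lambda_D\|\nabla\beta\|_2^2\le\int_\D\rho(\im G_f)^2$. Therefore
\[
 4\mu\int_\D|f|^2\le\int_\D\rho(\re G_f)^2+\frac\mu{\lambda_D}\int_\D\rho(\im G_f)^2 .
\]
By Lemma \ref{eigen}, $\mu/\lambda_D\le\min\{\mu,1\}=1-\theta$. This proves the first assertion. The second follows from
\[
 E(f_+)+E(f_-)=2E(f_1)+2E(f_2),\qquad
 G_{f_+}-\overline{G_{f_-}}=2i\bigl(\im G_{f_1}+i\im G_{f_2}\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{admissible}
Let $\Gamma$ be holomorphic near $\partial\D$ and real on $\partial\D$. If $f$ is locally Lipschitz in $\D$ and $f=\Gamma F$ on an annulus $s<|z|<1$, then $f\in\mathscr X$.
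\end{lemma}

\begin{proof}
On the annulus $G_f=\Gamma G_F$, so $f$ has the required integrability. Identity \eqref{tangent} holds for compactly supported $\varphi$. We may therefore assume that $\varphi$ is supported in $s<|z|\le1$. Write $\Gamma\varphi=\varphi_1+i\varphi_2$ with real $\varphi_1,\varphi_2\in C^\infty(\Dc)$. The integral in \eqref{tangent} equals $I(\varphi_1)+iI(\varphi_2)$, where
\[
 I(\phi)=\int_\D(\phi\,\pb F+F\,\pb\phi).
\]
We have $\re I(\varphi_1)=0$ because $F\in\mathscr X$. The function $\varphi_2$ vanishes on the circle, so it is a limit in $H^1(\D)$ of a uniformly bounded, pointwise convergent sequence in $C_0^\infty(\D)$. Since $F\in L^2(\D)$ and $\pb F\in L^1(\D)$, it follows that $I(\varphi_2)=0$.
\end{proof}

\section{The two-multiplier inequality with a curl term}\label{secdisk}

In this section $\rho$ is smooth and positive on $\Dc$, and $\mu$ is a parameter. We define $K$, $\theta$, $G_f$, $E$ and $\cE$ by the formulas above. No boundary condition is imposed.

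\begin{theorem}\label{disk}
Assume that $d^2\rho\le1$, $K\le1/5$ and $0<\mu<4$. Let $v\in C^\infty(\Dc)$ be a real nonconstant solution of $-\Delta v=\mu\rho v$ with $\nabla v(0)=0$, and put $F=\pz v$. Then there are Lipschitz functions $f_\pm$ on $\Dc$, equal to $z^{\pm1}F$ on $\partial\D$, such that
\begin{gather}
 M:=\int_\D\bigl(|f_+|^2+|f_-|^2-2|F|^2\bigr)\ge\frac12\int_\D d^2|F|^2,\label{Mlow}\\
 \cE(f_+,f_-)\le2E(F)-\delta M,\label{diskineq}
\end{gather}
where $\delta>0$ depends only on $\mu$.
\end{theorem}

We will use the operator $\cD X=\rho\,\pz(\kappa X)$. It is minus the formal adjoint of $\pb$ in $L^2(\kappa)$, and
\begin{equation}\label{commute}
 \pb\cD-\cD\pb=-\pz\pb\log\rho=\tfrac12K\rho .
\end{equation}
By integration by parts and density,
\begin{equation}\label{bochner}
 \int_\D\kappa\bigl(|\pb\xi|^2-|\cD\xi|^2\bigr)=\frac12\int_\D K|\xi|^2,\qquad\xi\in H_0^1(\D;\C).
\end{equation}

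\subsection{The comparison fields}

Let $P$ be holomorphic in $\D$ with $P(0)=\pz F(0)$. Define $Q$ and $f_\pm$ by
\begin{equation}\label{split}
 F=zP+\bar zQ,\qquad f_+=z^2P+Q=zF+dQ,\qquad f_-=P+\bar z^2Q=\bar zF+dP .
\end{equation}
Since $F(0)=0$, the function $\bar zQ$ is a constant multiple of $\bar z$ plus a smooth function vanishing to second order at $0$. Hence $Q$ is locally Lipschitz. If $P$ is a polynomial, then $Q$ and $f_\pm$ are Lipschitz on $\Dc$, and $f_\pm=z^{\pm1}F$ on the circle. Put
\[
 T=4\int_\D\kappa d^2|\cD Q|^2 .
\]
The following identity is \cite[Lemma 3.2]{DJY}, written for one-forms.

\begin{lemma}\label{identity}
If $P$ is a polynomial, then $M=\int_\D d^2(|P|^2+|Q|^2)$ and
\[
 E(f_+)+E(f_-)-2E(F)=T+\int_\D d^2\bigl((2K-\mu)|Q|^2-\mu|P|^2\bigr).
\]
\end{lemma}

\begin{proof}
The formula for $M$ holds pointwise, by expanding the squares in \eqref{split}. Next,
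\[
 \pb f_+=\pb Q,\qquad\pb f_-=2\bar zQ+\bar z^2\pb Q,\qquad\pb F=Q+\bar z\,\pb Q .
\]
Therefore
\[
 S:=|\pb f_+|^2+|\pb f_-|^2-2|\pb F|^2=d^2|\pb Q|^2-4d\re(\bar z\bar Q\,\pb Q)+(4|z|^2-2)|Q|^2 .
\]
We compare this with the two identities
\begin{align*}
 |\pb(dQ)|^2-|\cD(dQ)|^2&=d^2|\pb Q|^2-d^2|\cD Q|^2-2d\re(\bar z\bar Q\,\pb Q)+2d\re(z\bar Q\,\cD Q),\\
 2\rho\re\pz\bigl(zd\kappa|Q|^2\bigr)&=(2-4|z|^2)|Q|^2+2d\re(\bar z\bar Q\,\pb Q)+2d\re(z\bar Q\,\cD Q).
\end{align*}
They give
\[
 \kappa S=\kappa d^2|\cD Q|^2+\kappa\bigl(|\pb(dQ)|^2-|\cD(dQ)|^2\bigr)-2\re\pz\bigl(zd\kappa|Q|^2\bigr).
\]
The last term has integral zero. Applying \eqref{bochner} to $\xi=dQ$, we obtain $4\int_\D\kappa S=T+2\int_\D Kd^2|Q|^2$. Now subtract $\mu M$.
\end{proof}

\subsection{The curl of the comparison fields}

The next lemma is the key estimate. It depends on the fact that $\pb F=\frac14\Delta v$ is real.

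\begin{lemma}\label{curl}
If $P$ is a polynomial, then
\[
 \int_\D\rho\,\bigl|G_{f_+}-\overline{G_{f_-}}\bigr|^2\ge4\int_\D d^2|Q|^2 .
\]
\end{lemma}

\begin{proof}
Write $Q=\alpha+i\beta$ with real $\alpha,\beta$. From $f_+=zF+dQ$ and $f_-=\bar zF+dP$ we get
\[
 \pb f_+=z\,\pb F+d\,\pb Q-zQ,\qquad \pb f_-=\bar z\,\pb F+\bar zQ .
\]
Since $\pb F$ is real,
\begin{equation}\label{defect}
 G_{f_+}-\overline{G_{f_-}}=4\kappa N,\qquad\text{where}\quad N=d\,\pb Q-2z\alpha .
\end{equation}
Taking imaginary parts in $\pb F=Q+\bar z\,\pb Q$ gives
\begin{equation}\label{imN}
 \im(\bar zN)=d\im(\bar z\,\pb Q)=-d\beta .
\end{equation}
The Lipschitz function $\bar zd^3Q^2$ vanishes on the circle. Substituting $d\,\pb Q=N+2z\alpha$, we find
\[
 \pb\bigl(\bar zd^3Q^2\bigr)=d^2\bigl[(1-4|z|^2)Q^2+4|z|^2\alpha Q+2Q\bar zN\bigr].
\]
By \eqref{imN}, the real part of the bracket is
\[
 \alpha^2-(1-4|z|^2)\beta^2+2\alpha\re(\bar zN)+2d\beta^2=\alpha^2+(1+2|z|^2)\beta^2+2\alpha\re(\bar zN).
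\]
Integration over $\D$ yields
\[
 \int_\D d^2\bigl(\alpha^2+(1+2|z|^2)\beta^2\bigr)=-2\int_\D d^2\alpha\re(\bar zN).
\]
By Cauchy--Schwarz, $\int_\D d^2|Q|^2\le4\int_\D d^2|N|^2$. Finally, $d^2\le\kappa$, so \eqref{defect} gives
\[
 \int_\D\rho\,\bigl|G_{f_+}-\overline{G_{f_-}}\bigr|^2=16\int_\D\kappa|N|^2\ge4\int_\D d^2|Q|^2 .\qedhere
\]
\end{proof}

\subsection{The choice of the holomorphic part}

We recall H\"ormander's estimate in one variable \cite{Hormander,Berndtsson}. Let $\phi$ be smooth on $\D$ with $\pz\pb\phi>0$. If $W\in L^2(e^{-\phi})$ is orthogonal to all holomorphic functions in that space, then
\begin{equation}\label{hormander}
 \int_\D|W|^2e^{-\phi}\le\int_\D\frac{|\pb W|^2}{\pz\pb\phi}\,e^{-\phi}.
\end{equation}
The choice of $P$ below follows \cite[Section 3.2]{DJY}.

\begin{lemma}\label{choice}
There is a holomorphic function $P\in L^2(\D)$ with $P(0)=\pz F(0)$ such that
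\begin{equation}\label{Tbound}
 T\le\int_\D d^2\,\frac{\bigl(|\mu-2K|\,|Q|+\mu|P|\bigr)^2}{8-2K}.
\end{equation}
Moreover, the Taylor polynomials $P_n$ of $P$ and the corresponding functions $Q_n$ satisfy $P_n\to P$, $Q_n\to Q$ and $d\,\cD Q_n\to d\,\cD Q$ in $L^2(\D)$.
\end{lemma}

\begin{proof}
Put $\omega=1-|z|^4$ and $H=(F-z\,\pz F(0))/z^2$. Let $\mathcal H$ be the space of holomorphic functions in $L^2(\omega)$. Both $\kappa H$ and its angular derivative are $O(|z|^{-1})$. By interior estimates for holomorphic functions, any $X=O(|z|^{-1})$ defines a bounded functional $b\mapsto\int_\D\omega X\bar b$ on $\mathcal H$. So there is a unique $p\in\mathcal H$ with
\begin{equation}\label{projection}
 \int_\D\kappa\omega(H-p)\bar b=0\qquad\text{for all }b\in\mathcal H .
\end{equation}
We set $P=\pz F(0)+zp$. Then $\bar zQ=z^2(H-p)$.

Write $X_\tau(z)=X(e^{i\tau}z)$. Equation \eqref{projection} also holds for $\kappa_\tau,H_\tau,p_\tau$. Subtracting the two equations and taking $b=p_\tau-p$, we get
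\[
 \int_\D\kappa\omega|b|^2=\int_\D\omega(\kappa-\kappa_\tau)p_\tau\bar b+\int_\D\omega(\kappa_\tau H_\tau-\kappa H)\bar b\le C|\tau|\,\|b\|_{\mathcal H}.
\]
Thus $\|p_\tau-p\|_{\mathcal H}\le C|\tau|$. Since $\|z^n\|_{\mathcal H}$ is comparable to $(n+1)^{-1}$, Fatou's lemma shows that the Taylor coefficients of $p$ are square summable. Hence the Taylor polynomials $p_n$ of $p$ satisfy $p_n\to p$ and $d\,p_n'\to d\,p'$ in $L^2(\D)$. We index the Taylor polynomials of $P$ as $P_n=P(0)+zp_n$. The stated convergence follows, because $\bar z(Q-Q_n)=z^2(p_n-p)$ and $\cD$ commutes with multiplication by $\bar z$.

Let $W=z^{-1}\cD(\bar zQ)$, so that $|W|=|\cD Q|$, and define $W_n$ similarly. For a polynomial $b$, we integrate by parts using $\pz(d^2/z)=-\omega/z^2$. There is no boundary term on the circle. There is none at the origin either, since $\bar zQ_n=O(|z|)$. We obtain
\[
 \int_\D\kappa d^2W_n\bar b=\int_\D\frac{d^2}z\,\pz(\kappa\bar zQ_n)\,\bar b=\int_\D\kappa\omega(H-p_n)\bar b .
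\]
By \eqref{projection}, the right side tends to zero. Polynomials are dense among the holomorphic functions in $L^2(\kappa d^2)$, so $W$ is orthogonal to all of these functions.

Since $\pb(\bar zQ)=\pb F=-\mu\rho v/4$, identity \eqref{commute} gives
\[
 \pb\cD(\bar zQ)=-\frac{\mu\rho}4F+\frac{K\rho}2\bar zQ=\frac\rho4\bigl((2K-\mu)\bar zQ-\mu zP\bigr).
\]
The function $W$ is bounded near the origin. Hence $\pb W$ has no point mass there, and
\[
 |\pb W|\le\frac\rho4\bigl(|\mu-2K|\,|Q|+\mu|P|\bigr).
\]
For $e^{-\phi}=\kappa d^2$ we have
\[
 \pz\pb\phi=\frac2{d^2}-\frac{K\rho}2\ge\frac\rho4(8-2K)>0 .
\]
Now \eqref{hormander} gives \eqref{Tbound}.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{disk}]
Put
\[
 a=\mu-2K,\qquad b=a+\frac\theta2,\qquad\delta_0=\min\Bigl\{\frac1{40},\frac\mu2,\frac{4-\mu}2\Bigr\}.
\]
Since $\mu+\theta/2\ge1/2$ and $K\le1/5$, we have $b\ge1/10$. By Lemmas \ref{identity} and \ref{curl}, every polynomial $P$ with $P(0)=\pz F(0)$ satisfies
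\begin{equation}\label{combine}
 \cE(f_+,f_-)-2E(F)\le T-\int_\D d^2\bigl(b|Q|^2+\mu|P|^2\bigr).
\end{equation}

We claim that
\begin{equation}\label{Lambda}
 \Lambda:=\frac{a^2}{b-\delta_0}+\frac{\mu^2}{\mu-\delta_0}\le8-2K .
\end{equation}
Note that $b-\delta_0\ge1/20$, and that the second summand is at most $\mu+2\delta_0$. Suppose first that $a\ge0$. If $a\ge2\delta_0$, the first summand is at most $a^2/(a-\delta_0)\le a+2\delta_0$. If $a<2\delta_0$, it is at most $80\delta_0^2\le2\delta_0$. In both cases
\[
 \Lambda\le a+\mu+4\delta_0\le8+a-\mu=8-2K .
\]
Suppose next that $a<0$. Then $|a|\le2/5$ and $\mu<2/5$, so $\Lambda\le16/5+4/5<8-2K$. This proves \eqref{Lambda}.

By Cauchy--Schwarz,
\[
 \bigl(|a||Q|+\mu|P|\bigr)^2\le\Lambda\bigl((b-\delta_0)|Q|^2+(\mu-\delta_0)|P|^2\bigr).
\]
Take $P$ from Lemma \ref{choice}. By \eqref{Tbound} and \eqref{Lambda}, the right side of \eqref{combine} is at most $-\delta_0\int_\D d^2(|P|^2+|Q|^2)$. This integral is positive, because $|F|^2\le2(|P|^2+|Q|^2)$. All these quantities are continuous along the polynomials $P_n$. Hence, for large $n$, the fields built from $P_n$ satisfy \eqref{diskineq} with $\delta=\delta_0/2$. They satisfy \eqref{Mlow} by Lemma \ref{identity}.
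\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{radius}(a), condition (ii) implies (i), and $R$ is finite when $k=0$. By Lemma \ref{radius}(b), condition (iii) with $c_0=c_1^2/10$ also implies (i). We may therefore assume \eqref{normal}. Then $0<\mu<4$ by Lemma \ref{eigen}.

Suppose that $\nabla u(p_0)=0$. Choose $\Psi$ with $\Psi(0)=p_0$, and let $v$, $F$, $\theta$ be as in \eqref{theta}. For $s<1$ close to $1$, put
\[
 \rho^s(z)=s^2\rho(sz),\qquad v^s(z)=v(sz),\qquad F^s(z)=sF(sz).
\]
These data are smooth on $\Dc$. They satisfy the hypotheses of Theorem \ref{disk}, because $s(1-|z|^2)\le1-|sz|^2$. We mark all quantities defined with $\rho^s$ by a superscript $s$. We obtain fields $f_\pm^s$ and numbers $M^s$ with
\begin{equation}\label{scaled}
 \cE^s(f_+^s,f_-^s)\le2E^s(F^s)-\delta M^s,\qquad\liminf_{s\to1}M^s\ge\frac12\int_\D d^2|F|^2>0 .
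\end{equation}
Here $\delta$ does not depend on $s$. By a change of variables and \eqref{Fnull}, $E^s(F^s)\to0$ as $s\to1$.

Let $B^s$ be the sum of the integrals $\int_\D\rho^s|G^s_{f_\pm^s}|^2$ and $\int_\D|f_\pm^s|^2$ over both signs. From \eqref{pair},
\[
 \cE^s(f_+^s,f_-^s)\ge\frac{1-\theta}4\sum_\pm\int_\D\rho^s\bigl|G^s_{f_\pm^s}\bigr|^2-\mu\bigl(M^s+2\|F^s\|_2^2\bigr).
\]
Since $\theta<1$, this and \eqref{scaled} give
\begin{equation}\label{apriori}
 B^s\le C(1+M^s),
\end{equation}
with $C$ independent of $s$.

We now glue. Define
\[
 f_\pm(z)=\begin{cases}
 s^{\pm1}\,s^{-1}f_\pm^s(z/s),&|z|\le s,\\
 z^{\pm1}F(z),&s\le|z|<1 .
 \end{cases}
\]
The two definitions agree on $|z|=s$, so $f_\pm$ are locally Lipschitz. Near the circle,
\[
 \frac{f_++f_-}2=\frac{z+z^{-1}}2\,F,\qquad\frac{f_+-f_-}{2i}=\frac{z-z^{-1}}{2i}\,F .
\]
By Lemmas \ref{admissible} and \ref{hodge}, $\cE(f_+,f_-)\ge0$.

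The contribution of the disk $|z|<s$ to $\cE(f_+,f_-)$ is
\[
 \cE^s(sf_+^s,s^{-1}f_-^s)\le\cE^s(f_+^s,f_-^s)+C(1-s)B^s .
\]
On the annulus $s<|z|<1$ we have $G_{f_\pm}=z^{\pm1}G_F$. So its contribution is at most $C\int_{s<|z|<1}\rho\,G_F^2$, which tends to zero. With \eqref{scaled} and \eqref{apriori} we conclude that
\[
 0\le o(1)-\bigl(\delta-C(1-s)\bigr)M^s\qquad\text{as }s\to1 .
\]
This contradicts $\liminf M^s>0$. Hence $u$ has no critical point in $\Omega$.

In the Lipschitz case $u$ is continuous on the compact set $\overline\Omega$, and an interior extremum would be a critical point. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), take $k>0$ with $K\le k$ on $M$ and $\iota_0=(c_0/k)^{1/2}$. For (b), take $k=1$. The area condition is (ii). If $\iota\le1/9$, then Lemma \ref{radius}(c) gives $R^2\le16\tan^2(1/9)<1/5$, which is (i).
\end{proof}

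\section{Proof of Theorem \ref{example}}\label{secexample}

\subsection{Reduction to a Poisson problem}

Let $\rho$ be smooth and positive on $\Dc$, and put $A=\int_\D\rho$. With the Neumann function
\[
 \mathcal N(z,s)=-\frac1{2\pi}\log\bigl(|z-s|\,|1-\bar zs|\bigr),
\]
define
\begin{equation}\label{V}
 V(z)=A\,\mathcal N(z,1)-\int_\D\mathcal N(z,s)\rho(s)\dd s ,
\end{equation}
where $\mathrm ds$ denotes planar Lebesgue measure. Then $\Delta V=\rho$, the normal derivative of $V$ vanishes on $\partial\D\setminus\{1\}$, and $V+\frac A\pi\log|z-1|$ is bounded. By reflection, these properties determine $V$ up to a constant.

\begin{lemma}\label{reservoir}
Suppose that $V(z_0)<\inf_{\partial\D\setminus\{1\}}V$ for some $z_0\in\D$. For $\eta>0$ put
\[
 h(z)=\frac\eta{(1+\eta-z)^2},\qquad\rho_\eta=\rho\,|1+h|^2 .
\]
Then $\rho_\eta$ is smooth and positive on $\Dc$, and $\Delta\log\rho_\eta=\Delta\log\rho$. If $\eta$ is small, every second Neumann eigenfunction $u$ of $\rho_\eta|\mathrm dz|^2$, after a possible change of sign, satisfies $u(z_0)>\max_{\partial\D}u$.
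\end{lemma}

\begin{proof}
The zeros $1+\eta\pm i\sqrt\eta$ of $1+h$ lie outside $\Dc$. This gives the first assertion.

We have $h=w'$, where $w(z)=\eta/(1+\eta-z)$ maps $\D$ onto the disk with diameter $(\eta/(2+\eta),1)$. Let $\nu$ be the measure with density $|h|^2$. As $\eta\to0$, the measure $\nu$ tends weakly to $\pi/4$ times the point mass at $1$. Moreover, $h\to0$ in $L^{3/2}(\D)$ and uniformly away from $1$.

Consider a logarithmic cutoff equal to $1$ on $|z-1|\le\eta^{1/2}$ and to $0$ on $|z-1|\ge\eta^{1/4}$. Its Dirichlet integral tends to zero, while its variance with respect to $\rho_\eta$ stays bounded below. Hence the second Neumann eigenvalue $\mu_\eta$ tends to zero.

Let $u$ be any corresponding eigenfunction. Let $\alpha$ and $\alpha'$ be its means with respect to Lebesgue measure and to $\nu$. Normalize $u$ by $\alpha\ge0$ and $\alpha^2+\alpha'^2+\|\nabla u\|_2^2=1$. The Sobolev--Poincar\'e inequalities on $\D$ and on $w(\D)$ give
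\[
 \|u-\alpha\|_{L^6(\D)}+\|u-\alpha'\|_{L^2(\nu)}\le C\|\nabla u\|_2 .
\]
It follows that $\|\nabla u\|_2^2=\mu_\eta\int_\D\rho_\eta u^2\le C\mu_\eta\to0$. Put
\[
 m_\eta=\int_\D\rho u\dd\nu=\tfrac\pi4\rho(1)\alpha'+o(1).
\]
The condition $\int_\D\rho_\eta u=0$ gives $A\alpha+m_\eta\to0$. Together with the normalization, this shows that $\alpha$ tends to some $\alpha_0>0$ and that $m_\eta\to-A\alpha_0$.

Since $\int_\D\rho_\eta u=0$, the function $u$ equals a constant plus $\mu_\eta U_\eta$, where
\[
 U_\eta(z)=\int_\D\mathcal N(z,s)\,\rho\,\bigl(1+2\re h+|h|^2\bigr)\,u\dd s .
\]
The first of the three terms tends uniformly to $\alpha_0\int_\D\mathcal N(z,s)\rho\dd s$. The second tends uniformly to zero, by H\"older's inequality with exponents $6,3/2,6$. The third tends to $-A\alpha_0\mathcal N(z,1)$, locally uniformly on $\Dc\setminus\{1\}$. Thus
\begin{equation}\label{Ulimit}
 U_\eta\to-\alpha_0V\qquad\text{locally uniformly on }\Dc\setminus\{1\}.
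\end{equation}

For $z\in\partial\D$ we have
\[
 \mathcal N(z,s)=-\frac1\pi\log|1+\eta-z|-\frac1\pi\log\Bigl|1-\frac{w(z)}{w(s)}\Bigr| .
\]
Changing variables by $w$ shows that the last term is bounded in $L^2(\nu)$, uniformly in $z$ and $\eta$. Therefore
\[
 U_\eta(z)\le C-\frac{m_\eta}\pi\log|1+\eta-z|,\qquad z\in\partial\D .
\]
Since $m_\eta\to-A\alpha_0<0$, we have $U_\eta<U_\eta(z_0)$ on a fixed short arc about $1$, for all small $\eta$. On the rest of the circle, the same inequality follows from \eqref{Ulimit} and the hypothesis.
\end{proof}

\subsection{The metric}

We work in the upper half-plane $\C_+$, with coordinate $t=x+iy$, and let $t=\infty$ correspond to $z=1$. Put $\psi(t)=y/(1+|t|^2)$. For $0<b\le1/4$ and $L\ge1$, define
\begin{equation}\label{rhoL}
 \rho_L(t)=\frac{|t+i/L|^{2b}\,\bigl(1+b\psi(t)\bigr)}{(1+|t|^2)^{2b}\,|1-it/L|^{4-2b}} .
\end{equation}
The function $|t|^4\rho_L$ is smooth and positive near $t=\infty$ in the coordinate $1/t$. So $\rho_L|\mathrm dt|^2$ is a smooth metric on the closed disk. We have
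\[
 0\le\psi\le\tfrac12,\qquad|\nabla\psi|\le(1+|t|^2)^{-1},\qquad\Delta\psi=-8\psi(1+|t|^2)^{-2}.
\]
Hence the curvature density $K\rho_L=-\frac12\Delta\log\rho_L$ satisfies
\begin{equation}\label{curv}
 \frac{4b}{(1+|t|^2)^2}\le K\rho_L\le\frac{7b}{(1+|t|^2)^2}.
\end{equation}
Since $\rho_L$ is even in $x$, the function \eqref{V} is, up to a constant,
\[
 V_L(t)=\frac1{2\pi}\int_{\C_+}\rho_L(s)\log\Bigl|1-\frac{t^2}{s^2}\Bigr|\dd s .
\]
Indeed, $V_L$ differs by a constant from $\frac1{2\pi}\int_{\C_+}\rho_L(s)\log(|t-s|\,|t-\bar s|)\dd s$, which has the three properties that characterize \eqref{V}.

\begin{lemma}\label{poisson}
For every sufficiently small $b$ there are $L\ge1$ and $y_0>0$ such that $V_L(iy_0)<\inf_\R V_L$.
\end{lemma}

\begin{proof}
We first let $L\to\infty$. We have $\rho_L\le C(1+|t|)^{-2b}$, and
\[
 \rho_L(t)\to\rho_*(|t|)\bigl(1+b\psi(t)\bigr),\qquad\text{where}\quad\rho_*(\tau)=\Bigl(\frac\tau{1+\tau^2}\Bigr)^{2b}\le1 .
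\]
Hence $V_L\to V_\infty=V^{(0)}+bV^{(1)}$ locally uniformly on $\overline{\C_+}$. Here $V^{(0)}$ and $V^{(1)}$ are given by the same formula as $V_L$, with densities $\rho_*$ and $\rho_*\psi$.

Integration in the angle gives $V^{(0)}(t)=\int_0^{|t|}\rho_*(\tau)\log(|t|/\tau)\,\tau\dd\tau$. Since $b\le1/4$,
\begin{equation}\label{V0}
 c\min\{|t|^{5/2},|t|^{3/2}\}\le V^{(0)}(t)\le|t|^{2+2b}.
\end{equation}
The functions $|s|\,\bigl|\log|1-s^{-2}|+\re s^{-2}\bigr|$ and $|s|^{-1}\bigl|\log|1-s^{-2}|\bigr|$ are integrable on $\C$. Also $\rho_*\psi\le\min\{|s|,|s|^{-1}\}$. By scaling, for real $t^2$ we obtain
\begin{equation}\label{V1}
 |V^{(1)}(t)-mt^2|\le C|t|^3,\qquad|V^{(1)}(t)|\le C|t|,
\end{equation}
where
\[
 m=-\frac1{2\pi}\int_{\C_+}\rho_*\psi\,\re s^{-2}\dd s=\frac1{3\pi}\int_0^\infty\frac{\rho_*(\tau)}{1+\tau^2}\dd\tau>0 .
\]
The constants in \eqref{V0} and \eqref{V1} are absolute. Thus
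\[
 V_\infty(x)\ge c|x|^{5/2}-Cb|x|^3\quad(|x|\le1),\qquad V_\infty(x)\ge c|x|^{3/2}-Cb|x|\quad(|x|\ge1).
\]
For small $b$ it follows that $V_\infty\ge0$ on $\R$. Fix such a $b$. On the imaginary axis,
\[
 V_\infty(iy)=-bmy^2+O(y^{2+2b})\qquad\text{as }y\to0,
\]
so $V_\infty(iy_0)<0$ for some $y_0>0$.

It remains to find $S$ such that $V_L$ is increasing on $[2S,\infty)$ for all $L\ge S$. As $V_L$ is even, its infimum over $\R$ is then attained in $[-2S,2S]$, and the lemma follows from locally uniform convergence. Write $s=s_1+is_2$. Differentiating under the integral and using the evenness of $\rho_L$, we get
\[
 V_L'(x)=\frac1\pi\int_{\C_+\cap\{s_1>0\}}(-\partial_{s_1}\rho_L)\log\frac{|x+s|}{|x-s|}\dd s,\qquad x>0 .
\]
The logarithm is positive, and it is comparable to $s_1/x$ when $|s|\le x/2$. For $s_1>0$, formula \eqref{rhoL} gives
\[
 \partial_{s_1}\log\rho_L\le2bs_1\Bigl(\frac1{|s|^2}-\frac2{1+|s|^2}\Bigr).
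\]
So $-\partial_{s_1}\rho_L$ is at least $-C/|s|$ for $|s|\le1$, is nonnegative for $|s|\ge1$, and is at least $cb\,s_1|s|^{-2-2b}$ for $2\le|s|\le L$. Consequently, for $4\le S\le L$ and $x\ge2S$,
\[
 xV_L'(x)\ge cb\,S^{2-2b}-C .
\]
This is positive if $S$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Choose a small $b<\varepsilon/11$, and take $L$ from Lemma \ref{poisson}. Transfer $\rho_L|\mathrm dt|^2$ to the disk and apply Lemma \ref{reservoir}. The resulting metric has the required eigenfunctions. Its curvature measure is that of $\rho_L|\mathrm dt|^2$. In the half-plane coordinate, $Kr^2$ is $4y^2$ times the curvature density. So \eqref{curv} gives
\[
 K>0,\qquad\int K\dd A\le\frac{7\pi b}2<\varepsilon,\qquad Kr^2\le7b<\varepsilon .\qedhere
\]
\end{proof}

\end{document}
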